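# An acyclic simple group of intermediate growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem 17.87 of the Kourovka Notebook asks for a group of intermediate growth with finitely generated Schur multiplier. We construct an infinite, finitely generated, simple, periodic group of intermediate growth whose integral homology vanishes in every positive degree. As an application, for each $n\ge2$, every countable abelian group occurs as the $n$-th homology of a group of intermediate growth whose lower homology vanishes.

## Introduction and Summary

Hopf's formula $H_2(F/R)\cong (R\cap[F,F])/[F,R]$ shows that a finitely presented group has a finitely generated Schur multiplier. Whether a finitely presented group can have intermediate growth is a long-standing question. For Grigorchuk's group the multiplier is already an obstruction, being an elementary abelian $2$-group of infinite rank [G3]. Mikhailov asked for a group of intermediate growth with finitely generated multiplier [K, Problem 17.87].

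We know of no published answer. In degree two alone, however, one can be assembled from known results. Nekrashevych constructed simple groups of intermediate growth [N1], and Zheng proved that central extensions preserve subexponential growth [Z]. So the universal central extension of such a group has intermediate growth and trivial multiplier. This argument gives no control of $H_n$ for $n\geq3$. Our aim is to settle the problem in all degrees at once.

**Theorem 11.** *There is an infinite, finitely generated, simple, periodic group $G$ of intermediate growth with $H_n(G;\mathbb Z)=0$ for all $n\ge1$.*

**Theorem 14.** *For every $n\ge2$ and every countable abelian group $A$, there is a finitely generated group of intermediate growth with $H_i=0$ for $0<i<n$ and $H_n\cong A$.*

We make no claim about finite presentability.

Groups with vanishing homology in positive degrees are called *acyclic*. The classical finitely generated examples, such as those of [BDH], have exponential growth. Amenable examples include McLain groups [HM, Be] and the groups of Curda, Hua and Slutsky [CHS], but these are not finitely generated. Li [L] computes the homology of topological full groups from groupoid homology, and proves acyclicity when the latter vanishes in all degrees, including zero. That hypothesis fails whenever there is an invariant probability measure, so it excludes amenable groups.

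Our construction replaces the singular point of Grigorchuk's group by a Cantor set of singular points. This set can be cut into $p$ interchangeable parts for every prime $p$, which kills the homology contributed by the germs. One further generator, with very sparse support, makes the group finitely generated without making its growth exponential. Sparse generators go back to P. Hall, and were used to control growth by Bartholdi and Erschler [BE2]. The method of successive approximation in Section 4 goes back to [G2].

In Section 1 we define $G$, together with a labelled version $G_\Lambda$. In Section 2 we describe $G$ by its germs and prove that it is simple (Proposition 3). Section 3 proves acyclicity (Theorem 7). In Section 4 we choose the parameters so that the growth is subexponential, which gives Theorem 11. Section 5 contains the application to prescribed homology.

Groups act on the left. Homology has integer coefficients unless others are indicated.

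## 1. The groups $G$ and $G_\Lambda$

Let $\mathcal X=\{0,1\}^{\mathbb N}$ and $\rho=1^\infty$. Write $[u]$ for the set of sequences beginning with the word $u$. Grigorchuk's group $\Gamma=\langle a,b,c,d\rangle$ acts on $\mathcal X$ as follows. The generator $a$ changes the first letter. The Klein group $V=\{1,b,c,d\}$ fixes $\rho$, and
$$v(1^k0z\xi)=1^k0\,(z+\varepsilon_k(v))\,\xi\qquad(v\in V,\ z\in\{0,1\}),$$
where $\varepsilon_k:V\to\mathbb Z/2$ has kernel $\langle d\rangle,\langle c\rangle,\langle b\rangle$ for $k\equiv0,1,2\pmod 3$ respectively. We use three known facts.

**(Γ1)** $\Gamma$ is an infinite periodic group of intermediate growth, and is transitive on each $\{0,1\}^n$ [G1, G2]. For a generator $t$ and a word $u$ one has $t(u\xi)=t(u)\,t_u(\xi)$ with $t_u\in\{1,a,b,c,d\}$. Moreover $t_u=1$ if $t(u)\ne u$.

**(Γ2)** The orbit $X$ of $\rho$ consists of the sequences that are eventually $1$. Its Schreier graph has linear growth.

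**(Γ3)** There is $\alpha<1$ with the following property. Fix $x_0\in X$. Uniformly in $t_1,\dots,t_R\in\{1,a,b,c,d\}$, the number of $x\in X$ such that $t_i\cdots t_1x=x_0$ for some $0\le i\le R$ is $O(R^\alpha)$. This is [BE1, Proposition 4.4], together with the independence of the base point proved in Section 2 of that paper.

Put
$$q_m=(m+3)!,\quad Y_m=\mathbb Z/q_m,\quad P_m=Y_1\times\dots\times Y_m,\quad \mathcal Y=\prod_{m\ge1}Y_m,\quad \Omega=\mathcal X\times\mathcal Y .$$
A *cylinder of level* $(n,m)$ is a set $[u,p]=[u]\times[p]$ with $u\in\{0,1\}^n$ and $p\in P_m$. A permutation of the cylinders of one level acts on $\Omega$ by replacing prefixes and keeping tails. Let $B$ be the group of all such *prefix replacements*. Each of them is an even permutation at deeper levels. So $B$ is an increasing union of finite alternating groups, and is simple.

Let $k_m$ be the involution of $\mathcal Y$ which acts on the coordinates $(y_m,y_{m+1})$ by
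$$(0,j)\mapsto(0,-j),\qquad(1,j)\mapsto(1,1-j),\qquad(2,0)\leftrightarrow(3,0),\qquad(4,j)\leftrightarrow(5,j).$$
It fixes all other pairs and all other coordinates.

Choose integers $1\le n_1<n_2<\cdots$, and put $n_0=-1$. The choice is arbitrary until Section 4. Put $U_m=[1^{n_m}0]$ for $m\geq1$, and define
$$f(x,y)=\begin{cases}(x,k_my)&\text{if }x\in U_m,\\(x,y)&\text{if }x\notin\bigcup_mU_m.\end{cases}$$
Since $k_m$ tends uniformly to the identity, $f$ is a homeomorphism.

Let $\Gamma$ act on the first factor of $\Omega$. Then $f$ commutes with $V$, and we put $S=V\times\langle f\rangle\cong(\mathbb Z/2)^3$. For $t\in\{a,b,c,d\}$, let $\tilde t$ act as $t$ on the points with $y_1=0$, and trivially elsewhere.

*Definition.* $G$ is the group of homeomorphisms of $\Omega$ generated by the finite symmetric set
$$T=\{\tilde a,\tilde b,\tilde c,\tilde d,f\}\cup\operatorname{Sym}(Y_1).$$

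We also need a version with labels. For Theorem 11 the reader may take $\Lambda=1$.

Let $\Theta\subset\Omega$ be the set of pairs $(x,y)$ with $x\in X$ and $y$ eventually $0$. It is countable, dense, and invariant under $G$ and $B$. Any finitely many of its points have the form $(u1^\infty,p0^\infty)$ for distinct cylinders $[u,p]$ of one level. Hence $B$ is highly transitive on $\Theta$.

Let $\Lambda$ be a countable group, listed as $\lambda_1,\lambda_2,\dots$ with repetitions allowed. Consider the finite sets
$$D_m=\{(1^{n_m}0z1^\infty,y):\ z\in\{0,1\},\ y_m\in\{4,5\},\ y_i=0\text{ for }i>m+1\}.$$
Let $\hat f$ be the involution of $\Theta\times\Lambda$ which acts by $f$ on $\Theta$ and changes the second coordinate, the *label*, only over the sets $D_m$. Over $D_m$ it multiplies the label on the left by $\lambda_m$ if $y_m=4$, and by $\lambda_m^{-1}$ if $y_m=5$. The groups $B$ and $\Gamma$ and the elements $\tilde t$ act on $\Theta\times\Lambda$ without changing labels. Note that $\hat f$ commutes with $V$.

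*Definition.* $G_\Lambda$ is the permutation group of $\Theta\times\Lambda$ generated by $T$, with $\hat f$ in place of $f$.

Forgetting labels gives an epimorphism $G_\Lambda\to G$, which is an isomorphism if $\Lambda=1$. Each generator $t$ of $\Gamma$ is a product of conjugates of $\tilde t$ under $\operatorname{Sym}(Y_1)$. Thus $\Gamma\le G_\Lambda$.

## 2. Prefix replacements and germs

Recall that a family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of those supports. Arguments of the following kind are familiar for full groups [N2].

**Lemma 1.** *The group $G_\Lambda$ contains $B$.*

*Proof.* For a word $u$ and a permutation $\varphi$ of some $P_m$, let $\varphi^u\in B$ act by $\varphi$ over $[u]$ and trivially elsewhere. We first prove, by induction on $m\ge0$, that
$$\varphi^u\in G_\Lambda\quad\text{for all }\varphi\in\operatorname{Alt}(P_{m+1}),\ u\in\{0,1\}^{n_m+1}.\tag{1}$$
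This is clear for $m=0$. Let $m\ge1$, and put $e=1^{n_{m-1}+1}$. Since $g\varphi^ug^{-1}=\varphi^{g(u)}$ for $g\in\Gamma$, it suffices to treat $u=1^{n_m}0$. Put
$$H=\{\varphi\in\operatorname{Sym}(P_{m+1}):\varphi^u\in G_\Lambda\}.$$
Conjugation by the elements $\tau^e$, which lie in $G_\Lambda$ by induction, shows that $\operatorname{Alt}(P_m)$ normalises $H$. Conjugation by $\hat f$ shows that $k_m\varphi k_m\in H$ whenever $\varphi\in H$ fixes the points with $y_m\in\{4,5\}$.

Choose $p,p',p''\in P_m$ with last coordinates $2,6,7$. Let $\bar p$ be $p$ with its last coordinate changed to $3$, and put $\tau=(p\ p'\ p'')$. The element $\tau^e$ is trivial over $U_j$ for $j<m$, and commutes with $\hat f$ over $U_j$ for $j>m$. Hence
$$\hat f\tau^e\hat f(\tau^e)^{-1}=(k_m\tau k_m\tau^{-1})^u .$$
The permutation $k_m\tau k_m\tau^{-1}$ is trivial where $y_{m+1}\ne0$. On $P_m\times\{0\}$ it is $(\bar p\ p'\ p'')(p\ p'\ p'')^{-1}$, a $3$-cycle. Therefore $H\ge\operatorname{Alt}(P_m\times\{0\})$.

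Suppose that $H\ge\operatorname{Alt}(P_m\times\{j\})$. Take a $3$-cycle on $(p,j),(p',j),(p'',j)$, where now $p$ ends in $0$ or $1$, while $p',p''$ end in $6,7$. Conjugating by $k_m$ replaces $(p,j)$ by $(p,j')$, with $j'=-j$ or $j'=1-j$. Conjugating further by $\operatorname{Alt}(P_m)$ gives $H\ge\operatorname{Alt}(P_m\times\{j,j'\})$. The two reflections generate a transitive group on $Y_{m+1}$, so (1) follows.

Now let $u\in\{0,1\}^{n_m+1}$ be arbitrary, and let $t$ be a generator of $\Gamma$ which moves $u$. Take a $3$-cycle on $[u,p],[u,p'],[u,p'']$, where only $p$ has first coordinate $0$. Since $t_u=1$, its conjugate by $\tilde t$ is the $3$-cycle on $[t(u),p],[u,p'],[u,p'']$. As $\Gamma$ is transitive on each level, $G_\Lambda$ contains the alternating group on the cylinders of level $(n_m+1,m+1)$. These groups exhaust $B$. ∎

Put $Z_\rho=\{\rho\}\times\mathcal Y$ and $Z=X\times\mathcal Y$. Give $Z$ the product topology in which $X$ is *discrete*. Let $\mu$ be the product of counting measure on $X$ and the uniform probability measure on $\mathcal Y$.

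The *spine* of a cylinder $[u,p]$ is $\{u1^\infty\}\times[p]$. A compact open subset of $Z$ is a finite union of spines of any sufficiently deep level. Let $\Phi$ be the group of locally constant functions $Z\to S$ with compact support.

Three observations describe the germs of the elements of $S$.

**(a)** Every $s\in S$ fixes $Z_\rho$ pointwise. Near any other point it agrees with an element of $B$.

**(b)** If $\beta\in B$ and $z,\beta z\in Z_\rho$, then $\beta$ commutes with $S$ near $z$. Indeed, near $z$ it only changes $y_1,\dots,y_m$ for some $m$, while sufficiently near $Z_\rho$ the map $f$ involves only later coordinates.

**(c)** An element of $B$ which fixes $z\in Z_\rho$ is trivial near $z$. A nontrivial element of $S$ is not.

Let $\mathcal G$ be the set of homeomorphisms of $\Omega$ which, near each point, agree with some $\beta s\beta'$, where $\beta,\beta'\in B$ and $s\in S$.

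**Lemma 2.** *The set $\mathcal G$ is a group, and it acts on $Z$ by $\mu$-preserving homeomorphisms which locally agree with elements of $B$. There is a map $g\mapsto\sigma_g$ from $\mathcal G$ to $\Phi$ such that*
$$\sigma_{gh}(z)=\sigma_g(hz)\,\sigma_h(z),$$
*and $\sigma_g=1$ if and only if $g\in B$.*

*Proof.* By (a), the germ of $g\in\mathcal G$ at a point outside $Z$ is a germ of $B$. At $z\in Z$ it can be written as $\beta s\beta'$ with $\beta'z\in Z_\rho$. By (b) and (c), the element $s$ is uniquely determined; call it $\sigma_g(z)$. By (b), germs of this form are closed under composition, and their middle terms multiply. So $\mathcal G$ is a group and the formula holds.

Partition $\Omega$ into finitely many clopen sets, on each of which $g$ equals some $\beta s\beta'$. On such a set, $\sigma_g$ equals $s$ along $\beta'^{-1}Z_\rho$ and is trivial elsewhere. Hence $\sigma_g\in\Phi$. The assertion about the action on $Z$ follows from (a). Finally, if $\sigma_g=1$, then $g$ is locally a prefix replacement, so $g\in B$ by compactness. ∎

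Call a level $(n,m)$ *admissible* if $n>n_m$ and $n\geq3$. At such a level, each $s\in S$ preserves $[1^n,p]$, and its action on the tails does not depend on $p$. For a cylinder $C$ of this level, let $s_C\in\mathcal G$ act in the same way on the tails of $C$, and trivially outside $C$.

The element $s_C$ fixes the spine of $C$ pointwise. The function $\sigma_{s_C}$ equals $s$ on that spine and is trivial elsewhere. Also $\beta s_C\beta^{-1}=s_{\beta C}$ for every permutation $\beta$ of the cylinders of that level.

It follows that every member of $\Phi$ is $\sigma_g$ for a product $g$ of elements $s_C$ over disjoint cylinders. By Lemma 2, the group $\mathcal G$ is generated by $B$ and the $s_C$.

**Proposition 3.** *The group $G$ equals $\mathcal G$, and is simple.*

*Proof.* Clearly $G\le\mathcal G$, and $B,S\le G$. Let $s\in\{b,c,d,f\}$. At any admissible level there is a cylinder $C'$ on which $s$ is trivial. Let $\beta$ transpose $C'$ and $C=[1^n,p]$. Then $\beta s\beta s=s_{C'}s_C$. Conjugating by $B$, we find that $G$ contains every product of an even number of the elements $s_C$ of that level.

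The spine of a cylinder $C$ of level $(n,m)$ is the union of $q_{m+1}$ spines of cylinders $C_j$ of an admissible level $(n',m+1)$. Comparing the functions $\sigma$ gives
$$s_C\in B\cdot\prod_{j=1}^{q_{m+1}}s_{C_j}.\tag{2}$$
Since $q_{m+1}$ is even, $s_C\in G$. Hence $G=\mathcal G$.

Let $N$ be a normal subgroup containing some $g\ne1$. Choose a cylinder disjoint from its image under $g$. For $\beta,\beta'\in B$ supported in it, $[\beta,\beta']=[[\beta,g],\beta']\in N$. As $B$ is simple, $B\le N$. The factors $s_{C_j}$ in (2) are involutions conjugate under $B$, so they are equal modulo $N$. Their number is even, so $s_C\in N$. Thus $N=G$. ∎

**Proposition 4.** *If $\Lambda$ is perfect, there is an exact sequence*
$$1\longrightarrow\bigoplus_\Theta\Lambda\longrightarrow G_\Lambda\longrightarrow G\longrightarrow1 .$$

*Proof.* Replace $S$ by $V\times\langle\hat f\rangle$. Observation (b) remains true, and (a) remains true apart from finitely many labels near each point. The argument of Lemma 2 therefore shows that an element of $G_\Lambda$ agrees near each point of $\Omega$ with some $\beta\hat s\beta'$, where $\hat s\in V\times\langle\hat f\rangle$, apart from finitely many labels. If its image in $G$ is trivial, then its function $\sigma$ is trivial, and we may take $\hat s=1$ everywhere. By compactness, it changes only finitely many labels. So the kernel is contained in $\bigoplus_\Theta\Lambda$.

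Conversely, work at level $(n_m+2,m+1)$. Take a cylinder $C$ which meets $D_m$ and has $y_m=4$. It contains exactly one point of $D_m$. Let $C'$ be a cylinder over $U_m$ with $y_m=6$. Let $\tau$ transpose $C$ and $C'$, and let $\tau'$ transpose $fC$ and $C'$. Then $\tau'\hat f\tau\hat f$ acts trivially on $\Theta$. It has label $\lambda_m$ at one point, $\lambda_m^{-1}$ at another, and trivial labels elsewhere.

Write $\lambda_\theta$ for the element with the single label $\lambda$ at $\theta$. Conjugating by $B$, we obtain $\lambda_\theta\lambda_{\theta'}^{-1}\in G_\Lambda$ for all $\lambda\in\Lambda$ and all $\theta\neq\theta'$. For three distinct points,
$$[\lambda_\theta\lambda_{\theta'}^{-1},\ \nu_\theta\nu_{\theta''}^{-1}]=[\lambda,\nu]_\theta .$$
Since $\Lambda$ is perfect, $G_\Lambda$ contains $\bigoplus_\Theta\Lambda$. ∎

## 3. Acyclicity

Let $F$ be a finite group. Let $r=(r_1,r_2,\dots)$ be a sequence of positive integers such that every prime divides infinitely many of its terms. Denote by $\Sigma(F,r)$ the group of permutations of $\big(\prod_i\{1,\dots,r_i\}\big)\times F$ of the form
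$$(w\xi,h)\longmapsto(\pi(w)\xi,\ h_wh).$$
Here $w$ runs over the prefixes of some fixed length $m$, $\pi$ permutes these prefixes, and $h_w\in F$. Thus $\Sigma(F,r)$ is the increasing union of the finite groups $F\wr\operatorname{Sym}(r_1\cdots r_m)$.

**Lemma 5.** *The group $\Sigma(F,r)$ is acyclic.*

*Proof.* The group is locally finite, so it is rationally acyclic. It remains to show that $H_i(\Sigma(F,r);\mathbb F_p)=0$ for each prime $p$ and each $i\geq1$. We use induction on $i$, for all $r$ simultaneously.

A class $h$ of degree $i$ comes from the finite subgroup defined by some prefix length $m$. Choose $j>m$ with $p\mid r_j$, and let $r'$ be $r$ with $r_j$ replaced by $r_j/p$. Dividing the $j$-th coordinate into $p$ blocks gives an embedding $\Sigma(F,r')^p\to\Sigma(F,r)$. Its restrictions $\iota_1,\dots,\iota_p$ to the factors are conjugate. The finite subgroup lies in the diagonal copy of $\Sigma(F,r')$.

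By induction and the Künneth formula, $H_i(\Sigma(F,r')^p;\mathbb F_p)$ is the direct sum of the homology groups of the factors. Hence, for some class $h'$,
$$h=\sum_{l=1}^p\iota_{l*}h'=p\,\iota_{1*}h'=0.\qquad∎$$

The group $G$ acts on the set $\Phi$ by
$$(g\cdot\varphi)(gz)=\sigma_g(z)\varphi(z).$$
The action is transitive, since the products of the elements $s_C$ considered above carry $1$ to any given function.

For a nonempty compact open set $K\subset Z$, let $\Phi_K$ be the subgroup of functions supported in $K$. Let $\mathcal P$ be the set of all cosets $\varphi\Phi_K$, ordered by inclusion. Since $g\cdot(\varphi\Phi_K)=(g\cdot\varphi)\Phi_{gK}$, the group $G$ acts on $\mathcal P$. Complexes built from germs at finitely many singular points were used by Belk, Hyde and Matucci to study finiteness properties [BHM].

By transitivity on $\Phi$, every finite chain of $\mathcal P$ is a translate of one of the form
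$$\Phi_{K_0}\subset\dots\subset\Phi_{K_l},\qquad K_0\subsetneq\dots\subsetneq K_l.\tag{3}$$

**Lemma 6.** *The stabiliser of the chain (3) is acyclic.*

*Proof.* The stabiliser is
$$H=\{g\in G:\ gK_i=K_i\text{ for all }i,\ \ \sigma_g\in\Phi_{K_0}\}.$$
Put $K_{-1}=\emptyset$. Choose a level $(n,m)$ at which each $K_i\setminus K_{i-1}$ is a union of spines, say $N_i$ of them. Put $r^i=(N_i,q_{m+1},q_{m+2},\dots)$.

An element $g\in H$ acts on $K_0\times S$ by $(z,s)\mapsto(gz,\sigma_g(z)s)$. It also acts on each $K_i\setminus K_{i-1}$. By Lemma 2 and compactness, this defines a homomorphism
$$H\longrightarrow\Sigma(S,r^0)\times\prod_{i=1}^l\Sigma(1,r^i).$$

This homomorphism is onto. An element of the target is described at some level $m'\ge m$ by a permutation of spines, together with elements of $S$ attached to the spines in $K_0$. Choose $n'\ge n$ so that $(n',m')$ is admissible. Every cylinder $C$ of this level which meets $K_l$ meets it exactly in its spine. So the permutation is realised in $B$, and the attached elements are realised by the $s_C$.

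The kernel consists of the elements of $B$ which fix $K_l$ pointwise. Each of these is trivial near $K_l$. Thus the kernel is the directed union, over the nonempty clopen sets $\Omega'\subset\Omega\setminus K_l$, of the subgroups of $B$ supported in $\Omega'$. If $\Omega'$ consists of $N$ cylinders of level $(n'',m'')$, this subgroup is
$$\Sigma\big(1,(N,2q_{m''+1},2q_{m''+2},\dots)\big).$$

By Lemma 5, both the kernel and the image are acyclic. The Lyndon–Hochschild–Serre spectral sequence shows that $H$ is acyclic. ∎

**Theorem 7.** *For every choice of the sequence $(n_m)$, the group $G$ is acyclic.*

*Proof.* Any two cosets in $\mathcal P$ are contained in a third. So the order complex of $\mathcal P$ is contractible. The stabiliser of a simplex fixes it pointwise, and is acyclic by Lemma 6. The equivariant homology spectral sequence [Br, VII.7] therefore identifies $H_*(G)$ with the homology of the quotient complex.

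The numbers $\mu(K_0)<\dots<\mu(K_l)$ are invariants of the orbit of (3). They determine the orbit. Indeed, given two flags with the same measures, write all their members as unions of spines of a common level. These spines have equal measure, so a permutation of the cylinders carries one flag to the other.

Every strictly increasing finite sequence of positive rationals occurs, because every positive integer divides some $|P_m|$. The quotient is thus the order complex of the totally ordered set $\mathbb Q_{>0}$, which is contractible. ∎

## 4. Growth

In this section we assume that every finitely generated subgroup of $\Lambda$ is virtually nilpotent. We write $\gamma_E(R)$ for the number of elements of length at most $R$ in a group $E$ with given generators. The *trajectory* of a point under a word is the sequence of points obtained by applying its letters one at a time.

Let $L$ be a finite set and $Q$ a group. The group $\Gamma\wr\operatorname{Sym}(L)$ acts on $X\times L$. Define
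$$\mathcal W(L,Q)=\Big(\bigoplus_{X\times L}Q\rtimes\operatorname{FSym}(X\times L)\Big)\rtimes\big(\Gamma\wr\operatorname{Sym}(L)\big),$$
where $\operatorname{FSym}$ denotes the finitely supported permutations. This group acts on $X\times L\times Q$, with labels multiplied on the left. The next lemma is a variant of the estimates in [BE1].

**Lemma 8.** *If every finitely generated subgroup of $Q$ is virtually nilpotent, then every finitely generated subgroup of $\mathcal W(L,Q)$ has subexponential growth. If $Q$ is finite, then $\mathcal W(L,Q)$ is periodic.*

*Proof.* After enlarging the subgroup, we may take the following generators: the permutations of $L$; the elements $a,b,c,d$ acting on one sheet; and finitely many labelled permutations supported in a finite set $F\subset X\times L$.

Let $w$ be a word of length at most $R$, and let $\bar w$ be obtained by deleting the generators of the last kind. Let $F_w$ be the set of points whose trajectory under $\bar w$ meets $F$. Outside $F_w$, the words $w$ and $\bar w$ act in the same way.

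Fix a starting sheet. The sequence of sheets visited under $\bar w$ does not depend on $x$, and $x$ is moved by a word in $1,a,b,c,d$. So (Γ3) gives $|F_w|=O(R^\alpha)$.

The points of $F_w$ and their images under $w$ have first coordinate within distance $R+O(1)$ of $\rho$. Their labels lie in a ball of radius $O(R)$ in a fixed group of polynomial growth. The element $w$ is therefore determined by the element $\bar w$ and a list of $O(R^\alpha)$ triples (point, image, label). By (Γ2), each triple has polynomially many possible values. Hence there are at most
$$\gamma_{\Gamma\wr\operatorname{Sym}(L)}(R)\cdot\exp\big(O(R^\alpha\log R)\big)$$
such elements. This is subexponential, as $\Gamma\wr\operatorname{Sym}(L)$ contains $\Gamma^L$ with finite index.

If $Q$ is finite, $\mathcal W(L,Q)$ is an extension of a periodic group by a locally finite normal subgroup. So it is periodic. ∎

Fix $m\ge1$, and suppose that $n_1,\dots,n_m$ have been chosen. Let $f_m$ and $\hat f_m$ agree with $f$ and $\hat f$ over $U_1\cup\dots\cup U_m$, and be trivial elsewhere. We let the letters of $T$ act in three auxiliary ways.

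**(0)** On $\Theta\times\Lambda$ they act as in $G_\Lambda$, with $\hat f_m$ in place of $\hat f$.

**(1)** On points $(x,p,v,\lambda)\in X\times P_{m+2}\times V\times\Lambda$, the letters other than $f$ act on $(x,p)$ as usual. In addition, for $t\in\{b,c,d\}$, the letter $\tilde t$ multiplies $v$ by $t$ when $x=\rho$ and $p_1=0$. If $x\ne\rho$, the letter $f$ acts by $f_m$. If $x=\rho$, it applies $k_{m+1}$ to $p$, and multiplies $\lambda$ on the left by $\lambda_{m+1}$ when $p_{m+1}=4$ and by $\lambda_{m+1}^{-1}$ when $p_{m+1}=5$.

**(2)** On $X\times P_{m+1}\times V\times\mathbb Z/2$ the rules are the same, except that at $x=\rho$ the letter $f$ fixes $p$ and adds $1$ to the last coordinate.

Let $E_m$ be the group generated by $T$ acting on the disjoint union of these three sets. It does not depend on $n_{m+1},n_{m+2},\dots$.

Splitting off the first $n_m+1$ letters identifies $X$ with $\{0,1\}^{n_m+1}\times X$. Actions (1) and (2) then take values in groups $\mathcal W(L,V\times\Lambda)$ and $\mathcal W(L',V\times\mathbb Z/2)$. Action (0) never changes the coordinates $y_i$ with $i>m+1$. It is determined by its restriction to the set where they vanish, and there it takes values in a group $\mathcal W(L'',\Lambda)$. By Lemma 8, $E_m$ has subexponential growth, and it is periodic if $\Lambda=1$.

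**Lemma 9.** *Given $n_1,\dots,n_m$ and $R$, there is $N$ with the following property. If $n_{m+1}\ge N$, then every word in $T$ of length at most $R$ which is trivial in $E_m$ is trivial in $G_\Lambda$.*

*Proof.* Let $X_R$ be the ball of radius $R$ about $\rho$ in $X$. Choose $N\ge n_m+2$ so that every point of $X_R$ has all its zeros among its first $N-2$ letters.

Let $w$ be a word as in the statement, and follow a point of $\Theta\times\Lambda$ under $w$ in $G_\Lambda$. If its first coordinate never lies in a $U_j$ with $j>m$, its trajectory is the same as in action (0). It then returns to its starting point.

Otherwise, at some moment its first coordinate is $1^N\xi\in U_j$ with $j>m$. For $v\in V$, define $\xi_v$ by $v(1^N\xi)=1^N\xi_v$. For $x\in X_R$, let $x^{(v)}$ consist of the first $N$ letters of $x$ followed by $\xi_v$. The choice of $N$ gives the following, as long as $x$ stays in $X_R$.

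- A generator $t$ of $\Gamma$ sends $x^{(v)}$ to $(tx)^{(v)}$, except that $t\in V$ sends $\rho^{(v)}$ to $\rho^{(tv)}$.
- Every $\rho^{(v)}$ lies in $U_j$. For $x\ne\rho$, the point $x^{(v)}$ lies in $U_i$ if and only if $x$ does, and then $i\le m$.
- No $x^{(v)}$ is the first coordinate of a point of $D_i$ with $i\le m$, because it has a zero after position $N$.

Thus the whole trajectory, before and after the chosen moment, consists of points $(x^{(v)},y,\lambda)$ with $x\in X_R$. Away from $x=\rho$, the letter $f$ acts by $f_m$ without changing the label. At $x=\rho$ it applies $k_j$, possibly together with the label change prescribed by $D_j$.

Whether that label change is in force depends on two conditions: that $\rho^{(v)}$ has the form $1^{n_j}0z1^\infty$, and that $y_i=0$ for $i>j+1$. Neither condition varies along the trajectory.

If $j=m+1$, the trajectory is therefore the image of a trajectory of action (1), with its label changes either copied or ignored.

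If $j\ge m+2$, the map applied to $(y,\lambda)$ at $x=\rho$ is an involution which neither changes nor depends on $y_1,\dots,y_{m+1}$. All the other moves involve only $x$, $v$ and those coordinates. The trajectory is then the image of a trajectory of action (2), whose last coordinate counts the applications of this involution modulo $2$.

In both cases the auxiliary trajectory closes up, since $w$ is trivial in $E_m$. So the original trajectory closes up too. ∎

**Proposition 10.** *The sequence $(n_m)$ can be chosen so that $G_\Lambda$ has intermediate growth. If $\Lambda=1$, it can be chosen so that $G$ is also periodic.*

*Proof.* Put $n_1=1$. Given $n_1,\dots,n_m$, choose $R_m\geq1$ with
$$\gamma_{E_m}(R_m)\le(1+1/m)^{R_m}.$$
If $\Lambda=1$, require also that $R_m$ be at least $m$ times the order in $E_m$ of every word of length at most $m$. Then choose $n_{m+1}>n_m$ by Lemma 9, applied with $R=2R_m$.

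Two words of length at most $R_m$ which are equal in $E_m$ are equal in $G_\Lambda$. By submultiplicativity,
$$\lim_{R\to\infty}\gamma_{G_\Lambda}(R)^{1/R}=\inf_R\gamma_{G_\Lambda}(R)^{1/R}\le1+1/m$$
for every $m$. So the growth is subexponential. It is superpolynomial because $\Gamma\le G_\Lambda$.

If $\Lambda=1$, every word of length at most $m$ has a positive power of length at most $R_m$ which is trivial in $E_m$. That power is trivial in $G$. ∎

**Theorem 11.** *There is an infinite, finitely generated, simple, periodic, acyclic group of intermediate growth.*

*Proof.* Choose $(n_m)$ by Proposition 10 with $\Lambda=1$, and apply Proposition 3 and Theorem 7. ∎

## 5. An application: prescribed homology

It remains to find suitable groups of labels. For a linearly ordered set $I$, let $N_I$ be the free abelian group with basis $(e_i)_{i\in I}$. The *McLain group* $M(I)$ is the group of automorphisms of $N_I$ generated by the transvections $e_i\mapsto e_i+e_j$, for $i<j$. It is the union of the unitriangular groups $M(J)$ over finite $J\subset I$.

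Call a functor $F$ from abelian groups to abelian groups *polynomial* if it commutes with filtered colimits, $F(0)=0$, and for some $\delta\geq1$ one has
$$\sum_{K\subseteq\{0,\dots,\delta\}}(-1)^{|K|}F\Big(\sum_{k\in K}\varphi_k\Big)=0\tag{4}$$
for all parallel homomorphisms $\varphi_0,\dots,\varphi_\delta$.

For $q\geq1$, the group homology functor $H_q$ is polynomial with $\delta=q$. Indeed, the sum (4) factors through the $q$-th homology of a $(q+1)$-fold smash power of a connected space, which vanishes.

Acyclicity of McLain groups is known [HM, Be]. We include a proof with the coefficients we need, using a standard argument for triangular groups (compare [S]).

**Lemma 12.** *Let $I$ be a nonempty densely ordered set.*

*(i) The group $M(I)$ is acyclic.*

*(ii) If $I$ has no least element, then $H_*(M(I);F(N_I))=0$ for every polynomial functor $F$.*

*Proof.* We prove both statements by induction on the degree, for all $I$ simultaneously.

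Assume (i) in degrees $1,\dots,p$, where $p\ge0$. We prove (ii) in degree $p$. A class comes from some $h\in H_p(M(J);F(N_J))$, with $J$ finite and nonempty. Put $I^-=\{i\in I:i<\min J\}$, and choose disjoint ordered copies $J_1,\dots,J_\delta$ of $J$ in $I^-$. Let $\iota_0:N_J\to N_I$ be the inclusion, and let $\iota_k$ be the embedding onto $N_{J_k}$. Let
$$\Delta:M(J)\longrightarrow M(I^-)\times M(J)\le M(I)$$
be the diagonal action on $J_1,\dots,J_\delta$ and $J$.

The factor $M(I^-)$ acts trivially on $N_J$, and has no homology in degrees $1,\dots,p$. So projection onto $M(J)$ is an isomorphism on $H_p(-;F(N_J))$, and all its sections induce the same map. Our class is therefore $(\Delta,F(\iota_0))_*h$.

For $k\geq1$, let $g_k\in M(I)$ add to each basis vector of $N_{J_k}$ the corresponding basis vector of $N_J$, and fix the other basis vectors. It commutes with the image of $\Delta$. If $k\in K\subseteq\{1,\dots,\delta\}$, then
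$$g_k\sum_{l\in K}\iota_l=\iota_0+\sum_{l\in K}\iota_l .$$
Conjugation acts trivially on homology. Hence, when (4) is applied to $\iota_0,\dots,\iota_\delta$, the terms for $K$ and $K\cup\{0\}$ cancel on $h$ for every nonempty $K\subseteq\{1,\dots,\delta\}$. What remains is $(\Delta,F(\iota_0))_*h=0$.

Now assume (ii) in degrees less than $p$, where $p\geq1$. We prove (i) in degree $p$. A class comes from $M(J)$ with $J$ finite, and is zero if $|J|\le1$. Otherwise put $j=\min J$ and $I^+=\{i\in I:i>j\}$. This set has no least element, and
$$M(\{j\}\cup I^+)=N_{I^+}\rtimes M(I^+).$$
Apply (ii) to the functors $H_q$ in the spectral sequence of this extension. It shows that the retraction onto $M(I^+)$ is an isomorphism on $H_p$. So the class comes from $M(J\setminus\{j\})$. Induction on $|J|$ finishes the proof. ∎

**Proposition 13.** *For every $n\ge2$ and every countable abelian group $A$, there is a countable locally nilpotent group $\Lambda$ with $H_i(\Lambda)=0$ for $0<i<n$ and $H_n(\Lambda)\cong A$.*

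*Proof.* Put $I=\mathbb Q\cap(0,1]$, $M=M(I)$ and $W=N_I/\mathbb Ze_1$. By Lemma 12, $M$ is acyclic and $H_*(M;N_I)=0$. Since $e_1$ is fixed, $H_*(M;W)$ is $\mathbb Z$ in degree $1$ and zero in other degrees. Also $W=N_{I\setminus\{1\}}$, and $M$ acts on it through a surjection onto $M(I\setminus\{1\})$. So $H_0(M;F(W))=0$ for every polynomial $F$.

Let $M^r$ act on $A_r=W^{\otimes r}\otimes A$, with one factor acting on each copy of $W$. The Künneth formula gives $H_r(M^r;A_r)\cong A$. We claim that
$$H_p(M^r;F(A_r))=0\quad\text{for all }p<r\text{ and all polynomial }F.\tag{5}$$
The claim is empty for $r=0$. The functors $F_t(N)=H_t(M;F(W\otimes N))$ are polynomial, and $F_0=0$. In the spectral sequence
$$H_s(M^{r-1};F_t(A_{r-1}))\Longrightarrow H_{s+t}(M^r;F(A_r)),$$
the terms with $t=0$ vanish, and those with $s<r-1$ vanish by induction. This proves (5).

Take $r=n-1$ and $\Lambda=A_r\rtimes M^r$. This group is countable. It is locally nilpotent, since every finite subset lies in an extension of a product of unitriangular groups by a module on which they act nilpotently.

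In the spectral sequence $H_p(M^r;H_q(A_r))\Rightarrow H_{p+q}(\Lambda)$, the row $q=0$ vanishes for $p>0$. The rows $q\geq1$ vanish for $p<r$, by (5). Hence $H_i(\Lambda)=0$ for $0<i<n$, and $H_n(\Lambda)\cong H_r(M^r;A_r)\cong A$. ∎

**Theorem 14.** *For every $n\ge2$ and every countable abelian group $A$, there is a finitely generated group of intermediate growth with $H_i=0$ for $0<i<n$ and $H_n\cong A$.*

*Proof.* Take $\Lambda$ from Proposition 13. It is perfect because $n\geq2$. Choose $(n_m)$ by Proposition 10, so that $G_\Lambda$ has intermediate growth.

Consider the extension of Proposition 4. By the Künneth formula, its kernel has no homology in degrees $1,\dots,n-1$, and has $n$-th homology $\mathbb Z[\Theta]\otimes A$. Inner automorphisms of $\Lambda$ act trivially on homology, so $G$ acts on this module by permuting the summands.

The quotient $G$ is acyclic by Theorem 7. The spectral sequence of the extension therefore gives $H_i(G_\Lambda)=0$ for $0<i<n$, and
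$$H_n(G_\Lambda)\cong H_0(G;\mathbb Z[\Theta]\otimes A)\cong A,$$
since $G$ is transitive on $\Theta$. ∎

**Corollary 15.** *An abelian group is the Schur multiplier of a finitely generated group of intermediate growth if and only if it is countable.*

*Proof.* The homology of a countable group is countable. The converse is Theorem 14 with $n=2$. ∎
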